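\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\core}{core}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Pre-primitivity of products, of diagonal groups,\\
and of all groups of a given degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anagnostopoulou-Merkouri, Cameron and Suleiman call a finite transitive group
\emph{pre-primitive} if each of its block systems consists of the orbits of
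some subgroup. We give necessary and sufficient conditions for the
pre-primitivity of arbitrary direct products, wreath products in the product
action, and diagonal groups. These replace their sufficient conditions, two of
which need correction. We also solve their problem of describing the degrees
$n$ in which every transitive group is pre-primitive. These are the squares of
primes, together with the integers which are coprime to $\varphi(n)$ and have
no divisor in an explicit list. The number of such degrees up to $x$ is
asymptotic to $e^{-\gamma}x/\log\log\log x$.
\end{abstract}

\section{Introduction}

Since the time of Galois, normal subgroups have been the standard source of
invariant partitions for a transitive permutation group $G$. A $G$-invariant
partition is called \emph{normal} if its parts are the orbits of a subgroup of
$G$, or equivalently of the kernel of the action on the parts.
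Anagnostopoulou-Merkouri, Cameron and Suleiman~\cite{acs} call $G$
\emph{pre-primitive} if all its invariant partitions are normal. This is
exactly what has to be added to quasiprimitivity to obtain primitivity.

All our groups are finite. We write $G^\Pi$ for the group induced by $G$ on the
parts of an invariant partition $\Pi$, and call it a \emph{quotient} of $G$.
The first two of the following facts are Theorems 1.4 and 1.3 of~\cite{acs}.

\begin{prop}\label{p:basic}
Let $G$ be transitive, with point stabiliser $G_\alpha$.
\begin{enumerate}
\item $G$ is pre-primitive if and only if $U=\core_G(U)G_\alpha$ whenever
$G_\alpha\le U\le G$. In particular, it is not pre-primitive if $G_\alpha$ is
properly contained in a core-free subgroup.
\item If $G$ is pre-primitive, then so is every overgroup of $G$ in the
symmetric group.
\item If $G$ is pre-primitive, then so is every quotient of $G$.
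\end{enumerate}
\end{prop}

\begin{proof}
The subgroups $U$ in (a) are the stabilisers of the blocks containing $\alpha$,
and $\core_G(U)$ is the kernel on the corresponding partition. Part (b) follows
from the definition, and (c) from (a).
\end{proof}

Pre-primitivity of imprimitive wreath products is settled in~\cite{acs}. For
direct products, wreath products in the product action and diagonal groups,
that paper gives conditions which are not both necessary and sufficient.
Anagnostopoulou-Merkouri, Bailey and Cameron~\cite{abc} later proved
pre-primitivity for generalised wreath products of primitive groups, and for
direct products of two pre-primitive groups in which every invariant partition
is a cartesian product.

In Section~\ref{s:types} we settle the three remaining constructions
(Theorems~\ref{t:direct}, \ref{t:wreath} and~\ref{t:diag}). For example, if $H$
is any permutation group of degree at least $2$, then $G\wr H$ in the product
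action is pre-primitive if and only if $G\times G$ is. For $m\ge2$, the diagonal
group $D(T,m)$ is pre-primitive if and only if $[K,T]\le K'K^{(m+1)}$ for every
characteristic subgroup $K$ of $T$, where $K^{(j)}$ is generated by the $j$th
powers in $K$. We also give counterexamples to Theorems 2.15 and 2.18
of~\cite{acs} as stated. The arguments of that section are elementary.

In Section~\ref{s:degrees} we solve the Problem in \cite[Section 4]{acs}, by
finding all degrees in which every transitive group is pre-primitive
(Theorem~\ref{t:S}), and we count these degrees (Theorem~\ref{t:count}). Here we
use the Classification of Finite Simple Groups, through the work of Li and
Seress~\cite{ls}.

\section{Products and diagonal groups}\label{s:types}

\subsection{Direct products}

Let $G$ be transitive. For an invariant partition $\Pi$, let $C(\Pi)$ be the
centraliser of $G^\Pi$ in $\Sym(\Pi)$; this group is semiregular. Letting $\Pi$
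range over all invariant partitions, including the trivial ones, define
\begin{itemize}
\item $\omega(G)$ to be the set of orders of elements of the groups $C(\Pi)$;
\item $\nu(G)$ to be the set of orders of elements of the sets
$C(\Pi)\setminus G^\Pi$.
\end{itemize}
Then $\nu(G)\subseteq\omega(G)$, and $\omega(G)$ is closed under taking
divisors.

If $\Pi$ is identified with the set of right cosets of $A\ge G_\alpha$, then
$C(\Pi)$ consists of the maps $\lambda_u:Ax\mapsto Aux$ with $u\in N_G(A)$, and
the order of $\lambda_u$ is that of $u$ modulo $A$. If $\lambda_u$ is induced by
$z\in G$, then $z\in Au$ and $z$ is central modulo $\core_G(A)$.

\begin{lemma}\label{l:cent}
Let $G_1,\ldots,G_n$ be transitive groups, with $n\ge2$, and let $c_i$ be a
permutation centralising $G_i$. Suppose that all the $c_i$ have the same
order~$e$. If the orbit partition of $\langle(c_1,\ldots,c_n)\rangle$ is normal
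for $G_1\times\cdots\times G_n$, then $c_1\in G_1$.
\end{lemma}

\begin{proof}
Put $c=(c_1,\ldots,c_n)$ and fix a point $y$. Some $g=(g_1,\ldots,g_n)$ fixes
every part and maps $y$ to $yc$. For each point $x$ we have $xg=xc^{t(x)}$ with
$t(x)\in\mathbb{Z}/e\mathbb{Z}$. By semiregularity, $t(x)$ is determined by
$x_1$ alone, and also by $x_2$ alone. So $t$ is constant, and $g_1=c_1$.
\end{proof}

\begin{thm}\label{t:direct}
Let $G_1,\ldots,G_n$ be transitive groups. Then $G=G_1\times\cdots\times G_n$ is
pre-primitive in its product action if and only if every $G_i$ is pre-primitive
and $\nu(G_i)\cap\omega(G_j)=\emptyset$ for all $i\ne j$.
\end{thm}

\begin{proof}
If $G$ is pre-primitive, then so are its quotients $G_i$ and
$G_i^\Pi\times G_j^\Sigma$. Thus the conditions are necessary, by
Lemma~\ref{l:cent}.

Suppose that they hold. Let $G_\alpha\le U\le G$ and put
$V=\core_G(U)G_\alpha$; we have to show that $V=U$. Let $A_i=U\cap G_i$, let
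$\Pi_i$ be the corresponding $G_i$-invariant partition, and put $A=\prod A_i$ and
$N=\prod\core_{G_i}(A_i)$. Since the $G_i$ are pre-primitive,
$A=NG_\alpha\le V$.

It is enough to show that $V$ contains each $u=(u_1,\ldots,u_n)\in U$ whose
order is a power of a prime $p$. The element $u_i$ normalises $A_i$; let
$p^{e_i}$ be its order modulo $A_i$. Suppose that
$\lambda_{u_i}\notin G_i^{\Pi_i}$ for some $i$. Then $e_i\ge1$ and
$p^{e_i}\in\nu(G_i)$, so $e_j<e_i$ for all $j\ne i$. Hence $u^{p^{e_i-1}}$ has
its $j$th coordinate in $A_j$ for all $j\ne i$. Its $i$th coordinate therefore
lies in $U\cap G_i=A_i$, contrary to the definition of $e_i$.

So every $\lambda_{u_i}$ is induced by some $z_i\in G_i$. The element
$z=(z_1,\ldots,z_n)$ lies in $Au$ and is central modulo $N$. Thus
$N\langle z\rangle$ is a normal subgroup of $G$ contained in $U$, and
$u\in Az\subseteq V$.
\end{proof}

In particular, a product of several groups is pre-primitive as soon as the
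product of each pair is. We have $\nu(G)=\emptyset$ if $G$ is primitive or
abelian, and the members of $\omega(G)$ divide the degree of $G$. So Theorems
2.7 and 2.8 of~\cite{acs} are special cases.

\paragraph{Example} The group $A_4$ of degree $6$ is pre-primitive. Its
centraliser in $S_6$ has order $2$, so $2\in\nu(A_4)$. Hence $A_4\times C_2$, of
degree $12$, is not pre-primitive.

\subsection{Wreath products, product action}

Here the answer does not depend on the top group, which need not even be
transitive.

\begin{thm}\label{t:wreath}
Let $G$ be transitive on $\Gamma$, and let $H\le S_n$ with $n\ge2$. The
following are equivalent:
\begin{enumerate}
\item $G\wr H$ is pre-primitive on $\Gamma^n$;
\item $G\times G$ is pre-primitive on $\Gamma^2$;
\item $G$ is pre-primitive, and every quotient $G^\Pi$ contains its centraliser
in $\Sym(\Pi)$.
\end{enumerate}
\end{thm}

\begin{proof}
The second condition in (c) says that $\nu(G)=\emptyset$. By
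Theorem~\ref{t:direct}, (c) is equivalent to (b) and implies that the base group
$G^n$ is pre-primitive. So (c) implies (a), by Proposition~\ref{p:basic}(b).

Assume (a), and let $\Pi$ be a $G$-invariant partition with at least two parts
and with kernel $N$. The kernel of $G\wr H$ on the cartesian power $\Pi^n$ is
$N^n$, so $\Pi$ is normal. Thus $G$ is pre-primitive. The quotient $G^\Pi\wr H$
is also pre-primitive. Replacing $G$ by $G^\Pi$, it remains to show that any
$c\in\Sym(\Gamma)$ centralising $G$ belongs to $G$.

The orbits of $\langle(c,\ldots,c)\rangle$ form a $(G\wr H)$-invariant
partition. If its kernel lies in $G^n$, then $c\in G$ by Lemma~\ref{l:cent}.
Otherwise the kernel contains an element $w$ with $(xw)_j=x_ig$ for all
$x\in\Gamma^n$, where $i\ne j$ and $g\in G$. So $x_ig\in x_j\langle c\rangle$ for
all $x_i,x_j\in\Gamma$, and $\langle c\rangle$ is transitive. It is then its own
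centraliser, whence $G=\langle c\rangle$.
\end{proof}

\paragraph{Example} Theorem 2.15 of \cite{acs} asserts (a) whenever $H$ is
transitive and $G$ is pre-primitive with self-normalising point stabiliser. Take
$G=S_3\wr Q_8$, acting imprimitively on $24$ points. It is pre-primitive by
\cite[Theorem 2.13]{acs}, and its point stabiliser fixes just one point. But its
regular quotient $Q_8$ does not contain its centraliser, so (a) fails.

\subsection{Diagonal groups}

We use homogeneous coordinates for the diagonal groups of~\cite{bcps}. The
points are the classes $[x_0,\ldots,x_m]$ of elements of $T^{m+1}$ under
simultaneous left multiplication by $T$, and $D(T,m)$ consists of the maps
\begin{equation}\label{e:diag}
[x_0,\ldots,x_m]\mapsto[x_{0\pi}^\sigma t_0,\ldots,x_{m\pi}^\sigma t_m],
\end{equation}
where $\sigma\in\Aut(T)$, $\pi\in\Sym(\{0,\ldots,m\})$ and $t_i\in T$. Taking
$x_0=1$ identifies the point set with $T^m$, and gives the description used
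in~\cite{acs}.

Call $(K,B)$ an \emph{$m$-pair} if $K$ and $B$ are characteristic subgroups of
$T$ with $K'K^{(m+1)}\le B\le K$. For such a pair, put
\[H(K,B)=\{(h_1,\ldots,h_m)\in K^m:h_1\cdots h_m\in B\},\]
and let $\Pi(K,B)$ be the partition of $T^m$ into right cosets of this subgroup.

In homogeneous coordinates, $[x]$ and $[y]$ lie in the same part of $\Pi(K,B)$ if
and only if representatives can be chosen so that
\begin{equation}\label{e:rel}
y_ix_i^{-1}\in K\text{ for all }i,\qquad\prod_{i=0}^my_ix_i^{-1}\in B.
\end{equation}
Moreover, the second condition then holds for \emph{all} representatives
satisfying the first. Indeed, a change between two such choices replaces
$y_ix_i^{-1}$ by $k(y_ix_i^{-1})^t$, for fixed $k\in K$ and $t\in T$; and $B$ is
normal in $T$ and contains $k^{m+1}$. The choice $x_0=y_0=1$ gives the right
coset relation.

\begin{prop}\label{p:pairs}
For $m\ge2$, the $D(T,m)$-invariant partitions are precisely the partitions
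$\Pi(K,B)$, where $(K,B)$ is an $m$-pair.
\end{prop}

\begin{proof}
The relation \eqref{e:rel} is preserved by the maps \eqref{e:diag}. For the
converse we use a calculation from the proof of \cite[Theorem 2.18]{acs}. As
$T^m$ acts regularly, an invariant partition consists of the right cosets of a
subgroup $H\le T^m$. This subgroup is invariant under $\Aut(T)$, under $S_m$, and
under the map
\[\epsilon:(h_1,\ldots,h_m)\mapsto(h_1^{-1},h_1^{-1}h_2,\ldots,h_1^{-1}h_m).\]
So all coordinate projections of $H$ equal one characteristic subgroup $K$, and
$B=\{b:(b,1,\ldots,1)\in H\}$ is characteristic too.

Given $g\in K$, take $h\in H$ with $h_1=g$. Then $H$ contains
$h(h\epsilon)^{-1}=(g^2,g,\ldots,g)$, hence also $(g,g^2,g,\ldots,g)$, and hence
$d(g)=(g,g^{-1},1,\ldots,1)$. The products $d(g)d(g')d(g'g)^{-1}$ show that
$K'\le B$. Using $B^m$ and the images of the $d(g)$ under $S_m$, we see that
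$h\in K^m$ lies in $H$ if and only if $(h_1\cdots h_m,1,\ldots,1)$ does. Applied
to $(g^2,g,\ldots,g)$, this gives $g^{m+1}\in B$. So $(K,B)$ is an $m$-pair and
$H=H(K,B)$.
\end{proof}

\begin{prop}\label{p:normal}
For $m\ge2$, the partition $\Pi(K,B)$ is normal if and only if $[K,T]\le B$.
\end{prop}

\begin{proof}
If $[K,T]\le B$, then $H(K,B)$ is normal in $T^m$, and its orbits are its
cosets.

Conversely, suppose that the partition is normal. If $K=T$ then
$[K,T]=K'\le B$, so assume that $K\ne T$. Let $g\in K$. Some element
\eqref{e:diag} fixes every part and maps $[1,\ldots,1]$ to
$[1,g,g^{-1},1,\ldots,1]$. After changing $\sigma$ by an inner automorphism, we
may assume that $(t_0,\ldots,t_m)=(1,g,g^{-1},1,\ldots,1)$.

Let $x$ have entry $u\in T$ in position $j$ and $1$ elsewhere, and put
$y_i=x_{i\pi}^\sigma t_i$. Since $[x]$ and $[y]$ lie in the same part, the
elements $y_ix_i^{-1}$ all lie in one coset of $K$. As $m\ge2$, there is an index
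$i$ with $i\ne j$ and $i\pi\ne j$, and for this index $y_ix_i^{-1}=t_i\in K$. So
the coset is $K$. If $j\pi\ne j$, this gives $t_ju^{-1}\in K$ for all $u\in T$,
contrary to $K\ne T$. Hence $\pi=1$, and the second condition in \eqref{e:rel}
becomes
\[u^\sigma t_ju^{-1}\equiv t_j\pmod B.\]
With $j=0$ we get $u^\sigma\equiv u$. With $j=1$ we then get
$ugu^{-1}\equiv g$, as required.
\end{proof}

\begin{thm}\label{t:diag}
Let $T$ be a finite group. Then $D(T,1)$ is pre-primitive. For $m\ge2$, the
group $D(T,m)$ is pre-primitive if and only if $[K,T]\le K'K^{(m+1)}$ for every
characteristic subgroup $K$ of $T$.
\end{thm}

\begin{proof}
If $m=1$, an invariant partition consists of the cosets of a characteristic
subgroup, and these are its orbits. If $m\ge2$, combine
Propositions~\ref{p:pairs} and~\ref{p:normal}.
\end{proof}

Theorem 2.18 of \cite{acs} states that $D(T,m)$ is pre-primitive provided that,
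for each characteristic $K$, all subgroups between $K'K^{(m+1)}$ and $K$ are
normal in $T$. The converse is left open there. Theorem~\ref{t:diag} shows that
this converse is true for $m\ge2$, and false for $m=1$ (take $T=A_4$). However,
the condition is not sufficient, and neither is supersolubility of $T$
(compare \cite[Corollary 2.19]{acs}).

\paragraph{Example} Let $T=S_3$ and $m=2$. The condition of \cite{acs} holds,
but $\Pi(C_3,1)$ is not normal. This can be checked directly. Its parts have
size $3$, whereas $D(S_3,2)\cong S_3\wr S_3$ has a unique minimal normal
subgroup $C_3^3$, whose orbits have size $9$.

\section{Degrees which force pre-primitivity}\label{s:degrees}

Let $\mathcal{S}$ be the set of $n$ such that all transitive groups of degree
$n$ are pre-primitive. It is shown in \cite[Section 4]{acs} that $\mathcal{S}$
contains the primes, their squares, $33$ and $35$, and that every group of order
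$n\in\mathcal{S}$ is abelian. Some further degrees, coming from Fermat primes,
are excluded there.

For $q$ a prime power or $q=1$, write
\[[d]_q=1+q+\cdots+q^{d-1},\qquad
\gauss dk_q=\frac{[d]_q[d-1]_q\cdots[d-k+1]_q}{[k]_q[k-1]_q\cdots[1]_q}.\]
Let $\mathcal{F}$ be the set of the following numbers:
\begin{itemize}
\item[(F1)] $r\gauss dk_q$, where $q$ is a prime power, $r$ is a prime dividing
$q-1$, and $0<k<d$;
\item[(F2)] $\gauss dk_q\gauss kj_q$, where $q$ is $1$ or a prime power, and
$0<j<k<d$;
\item[(F3)] $3\binom d4$ for $d>4$; $35\binom d8$ for $d>8$; and
$q\gauss d2_q$ for $q\in\{3,5\}$ and $d>2$.
\end{itemize}
(We do not claim that this list is irredundant.) An integer $n$ is \emph{cyclic}
if $\gcd(n,\varphi(n))=1$; that is, $n$ is squarefree and has no prime divisors
$r,p$ with $r\mid p-1$. We call $n$ \emph{admissible} if it is cyclic and has no
divisor in $\mathcal{F}$.

\begin{thm}\label{t:S}
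Every transitive group of degree $n$ is pre-primitive if and only if $n$ is
admissible or is the square of a prime.
\end{thm}

\subsection{Constructions}

\begin{prop}\label{p:nec}
If $n\in\mathcal{S}$, then $n$ is admissible or is the square of a prime.
\end{prop}

\begin{proof}
A transitive group $G$ is a quotient of $G\times C_t$, so $\mathcal{S}$ is closed
under taking divisors. By Proposition~\ref{p:basic}(a), if the point stabiliser
in a transitive group of degree $a$ has a subgroup of index $b>1$, then
$ab\notin\mathcal{S}$.

Let $p$ be prime. The imprimitive group $C_p\wr C_t$ has degree $pt$ and
stabiliser $C_p^{t-1}$, so $p^2t\notin\mathcal{S}$ for $t>1$. The group
$\AGL_1(p)$ shows that $pr\notin\mathcal{S}$ if $r$ is a prime dividing $p-1$.
Hence $n$ is cyclic or the square of a prime.

Now let $\PGL_d(q)$ act on $k$-spaces or, for $q=1$, let $S_d$ act on $k$-sets.
The stabiliser maps onto $\PGL_k(q)$ or $S_k$, and so has a subgroup of index
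$\gauss kj_q$. This excludes (F2). The groups $S_4\cong\PGL_2(3)$, $S_8$ and
$S_5\cong\PGL_2(5)$ have subgroups of index $3$, $35$ and $5$ respectively,
which excludes (F3). For $q>1$, the determinants on the subspace and on the
quotient space map the stabiliser onto the abelian group
\[(\mathbb{F}_q^\times\times\mathbb{F}_q^\times)/
\{(\lambda^k,\lambda^{d-k}):\lambda\in\mathbb{F}_q^\times\}.\]
Its order is a multiple of $q-1$, and this excludes (F1).
\end{proof}

\subsection{Simple groups}

Divisors of admissible numbers are admissible, and admissible numbers other than
$2$ are odd. For a prime power $q$, the following are \emph{not} admissible:
\begin{itemize}
\item[(N1)] $s[j]_q$, where $j\ge2$ and $s>1$ divides $q-1$;
\item[(N2)] $[j]_q$, where $j$ is composite;
\item[(N3)] $(q+1)(q^e+1)$, where $e\ge1$.
\end{itemize}
Here (N1) comes from (F1), and (N2) follows from (N1) because
$[uv]_q=[u]_q[v]_{q^u}$. The number in (N3) is divisible by $(q+1)^2$ if $e$ is
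odd, and is of type (N1) for the prime power $q^e$ if $e$ is even. In particular,
$15$ is not admissible.

We need only the following part of the classification by Li and Seress~\cite{ls}
of primitive groups of squarefree degree; see also Liebeck and Saxl~\cite{lsaxl}
for odd degree. We count the Tits group as sporadic, and regard
$\mathrm{Sp}_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $A_6$, $\PSU_3(3)$ and
$\PSL_2(8)$.

\begin{thm}[Li and Seress]\label{t:ls}
Let $M$ be a maximal subgroup of odd squarefree index $a$ in a non-abelian
simple group $T$.
\begin{enumerate}
\item If $T=A_d$, then $M$ is the stabiliser of a subset, or $15\mid a$, or
$(d,a)=(8,35)$.
\item If $T$ is sporadic, then $T$ is $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$ or
$J_1$.
\item If $T$ is of Lie type over $\mathbb{F}_q$, then $M$ is parabolic, unless
$q$ is odd and $T=\PSL_2(q)$.
\end{enumerate}
\end{thm}

We also use Dickson's lists of maximal subgroups of $\PSL_2(q)$ and $\PGL_2(q)$
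(see \cite[Tables 8.1 and 8.2]{bhr}), and Zsigmondy's theorem~\cite{zs}: if $p$
is prime, $h\ge3$ and $(p,h)\ne(2,6)$, then $p$ has order $h$ modulo some prime,
which is therefore congruent to $1$ modulo $h$.

\begin{prop}\label{p:simple}
Let $T$ be a non-abelian simple group, and $M$ a proper subgroup of admissible
index $a$. Then:
\begin{enumerate}
\item $M$ is maximal in $T$;
\item no proper subgroup of $T$ has admissible index coprime to $a$;
\item if $r$ is a prime dividing $|\Out(T)|$, then $ra$ is not admissible.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to consider maximal subgroups $M$, to prove (b) and (c) for them,
and to derive a contradiction from the following assumption:
\begin{quote}
$(*)$\quad $M$ has a maximal subgroup $H$ of index $b$, with $ab$ admissible.
\end{quote}
The numbers $a$ and $b$ are odd, and (c) is clear for $r=2$. If $L$ is normal in
$M$, then $|L:L\cap H|$ divides $b$. For (b), recall that subgroups $M,M_1$ of
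coprime indices satisfy $T=MM_1$, so that $M$ is transitive on the cosets of
$M_1$. For groups of Lie type we write $q=p^f$, with $p$ prime.

\medskip\noindent\emph{Case 1: $T=A_d$.}
Here $\Out(T)$ is a $2$-group. If $d=8$ then $a=35$, because $\binom8k$ is even
for $0<k<8$. So (b) holds, and in $(*)$ we have $b\mid9$, whence $15\mid ab$, a
contradiction. Otherwise $M$ is the stabiliser of a $k$-set and $a=\binom dk$.
Such a group is not transitive on $j$-sets for any $0<j<d$, so (b) holds.

Assume $(*)$. The subgroup $A_k\times A_{d-k}$ has index at most $2$ in $M$, so
one of its factors, say $A_k$, is not contained in $H$. Then $A_k$ has a maximal
subgroup of index $b'$ dividing $b$. If $k\le4$, then $k\in\{3,4\}$ and $b'=3$.
If $k\ge5$, then $b'=\binom kj$ with $0<j<k$, or $(k,b')=(8,35)$, by
Theorem~\ref{t:ls}. In every case $ab'\in\mathcal{F}$, a contradiction.

\medskip\noindent\emph{Case 2: $T$ is sporadic.}
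By Theorem~\ref{t:ls} and the Atlas~\cite{atlas}, the maximal subgroups of odd
cyclic index, and the odd indices $b$ of their maximal subgroups, are as
follows.
\[\begin{array}{c|cccc}
T&M_{11}&M_{22}&M_{23}&J_1\\\hline
M&M_{10}&2^4{:}A_6&M_{22}&2\times A_5\\
a&11&77&23&1463\\
b&45&15&77,\ 231&5
\end{array}\]
In no case is $ab$ admissible. Each $T$ has just one value of $a$, and
$|\Out(T)|\le2$.

\medskip\noindent\emph{Case 3: $T=\PSL_2(q)$ with $q$ odd.}
By Case 1 we may assume that $q\ge7$ and $q\ne9$. As $a$ is odd and squarefree,
Dickson's list leaves two possibilities. Either $q=p^2$ and $M=\PGL_2(p)$, or
$q=p$ and $M$ is $A_4$, $S_4$, $A_5$ or dihedral of order $p\pm1$. So $p\mid a$
and $\Out(T)$ is a $2$-group, giving (b) and (c).

Assume $(*)$. If $q=p^2$, then $H$ contains a Sylow $p$-subgroup of $\PGL_2(p)$,
so $b$ is $2$ or $p+1$, a contradiction. If $q=p$, then $p-1$ divides $|T|$ and
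is coprime to $ab$, so it divides $|H|$. Thus $|M|\ge3(p-1)$, and $M$ is not
dihedral. So $(M,|H|)$ is $(A_4,4)$, $(S_4,8)$ or $(A_5,12)$. This forces
$p\in\{7,13\}$ and $M=A_5$; but then $5\nmid|T|$.

\medskip\noindent\emph{Case 4: the other groups $T=\PSL_d(q)$.}
Here $M$ is the stabiliser of a $k$-space and $a=\gauss dk_q$, so (b) follows as
in Case 1. An odd prime $r$ dividing $|\Out(T)|$ divides $q-1$ or $f$. If
$r\mid q-1$, then $ra\in\mathcal{F}$. If $r\mid f$, then Zsigmondy's theorem with
$h=df$ gives a prime divisor of $a$ congruent to $1$ modulo $r$. (The exception
$(d,q)=(2,8)$ has $a=9$.) So (c) holds.

Assume $(*)$, and replace $M$ and $H$ by their preimages in $\SL_d(q)$. The
unipotent radical $Q$ of $M$ lies in $H$. This is clear for $q$ even. For $q$ odd
we have $d\ge3$, and $Q$ is an abelian minimal normal subgroup of $M$, so
$Q\not\le H$ would give $b=q^{k(d-k)}$, which is not squarefree. We now work
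modulo $Q$.

The group $M$ has normal subgroups $\SL_k(q)$ and $\SL_{d-k}(q)$, whose product
has index $q-1$. If $H$ contains both, then $b\mid q-1$, contrary to (F1). So,
exchanging $k$ and $d-k$ if necessary, $L=\SL_k(q)$ is not contained in $H$, and
has a maximal subgroup of index $b'$ dividing $b$. If $q$ is even or $k\ge3$,
then $b'=\gauss kj_q$ for some $0<j<k$. (This is clear for $\SL_2(2)$. Otherwise
$L$ is perfect, so its maximal subgroups contain its centre, and
Theorem~\ref{t:ls} applies.) This contradicts (F2).

So $k=2$ and $q$ is odd. If $q\in\{3,5\}$, then $b'=q$, contrary to (F3). Hence
$q\ge7$. As $d>2$, the group $M$ induces $\PGL_2(q)$ on the projective line
belonging to $L$, and the kernel $R$ centralises $L$. If $M=RH$, then $H\cap L$
is a proper normal subgroup of odd index in $L$, which is impossible. So $H/R$
is a maximal subgroup of $\PGL_2(q)$ of odd squarefree index $b$.

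By Dickson's list, $q=p$, and either $b=p(p\pm1)/2$ or $H/R\cong S_4$. In all
cases $p\mid b$, so $b$ is coprime to $p-1$. This rules out $p(p-1)/2$. For $S_4$
it gives $p-1\mid24$, and since $b$ is odd we get $p=13$ and $b=91$. So
$b=p(p+1)/2$ in any event. If $d\ge4$, then $a$ is a multiple of
$[\lfloor d/2\rfloor]_{p^2}$, and (N1) applies with $s=(p+1)/2$. If $d=3$, then
$a=p^2+p+1$ has a prime divisor congruent to $1$ modulo $3$, while $3$ divides
$a$ or $p+1$; so $ab$ is not cyclic.

\medskip\noindent\emph{Case 5: the remaining groups of Lie type.}
Now $M$ is parabolic. Suppose first that $T$ is classical, with natural module
of Witt index $\rho\ge2$; orthogonal groups may be taken to have dimension at
least $7$. The number of totally singular $k$-spaces is
\[\gauss{\rho}{k}_s\prod_{i=1}^k(s^{\rho+\varepsilon-i}+1)\]
(see \cite[Lemma 9.4.1]{bcn}). Here $s=q^2$ and
$\varepsilon\in\{\frac12,\frac32\}$ for unitary groups. Otherwise $s=q$, with
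$\varepsilon=0$ for plus type, $\varepsilon=2$ for minus type, and
$\varepsilon=1$ for symplectic and odd-dimensional orthogonal groups. This
number is $a$, except that the last factor $2$ is omitted when $\varepsilon=0$
and $k=\rho$.

If $k\ge2$, the first two factors of the product are $q^u+1$ and $q^v+1$, with
$u,v\ge1$ not both even, and (N3) applies. So $k=1$. For unitary groups, $a$ is
then a multiple of $(q+1)[\rho]_{q^2}$, and for $\varepsilon=1$ we have
$a=[2\rho]_q$; these are excluded by (N1) and (N2). For plus and minus type,
$a=[\rho]_q(q^{\rho\mp1}+1)$. So $q$ is even; and $\rho$ is odd, since otherwise
$(q+1)^2\mid a$.

For exceptional groups of rank at least $2$, the index $a$ is a multiple of the
number shown below, and so is excluded by (N1)--(N3).
\[\begin{array}{c|l|l}
T&\text{degrees of the Weyl group}&\text{divisor of }a\\\hline
G_2(q)&2,6&{[6]_q}\\
F_4(q)&2,6,8,12&{[12]_q}\\
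E_6(q)&2,5,6,8,9,12&{[9]_q}\\
E_7(q)&2,6,8,10,12,14,18&{[14]_q}\text{ or }[18]_q\\
E_8(q)&2,8,12,14,18,20,24,30&{[30]_q}\\
{}^3D_4(q)&&(q+1)[3]_{q^4}\\
{}^2F_4(q),\ {}^2E_6(q)&&(q+1)(q^6+1)
\end{array}\]
In the untwisted cases, $a=\prod[d_i]_q/\prod[e_j]_q$, where the $d_i$ are the
listed degrees and the $e_j$ are those of the Levi subgroup. The $e_j$ can be
matched with distinct multiples among the $d_i$, avoiding the degree in the last
column. The one exception is the Levi type $A_1A_2A_2$ in $E_6$, where we also use
$[2]_q[3]_q\mid[6]_q$. (The entry $[18]_q$ is needed only for Levi type $A_6$.)
For ${}^3D_4(q)$ the indices are $(q^i+1)[3]_{q^4}$ with $i=1,3$. For
${}^2F_4(q)$ they are $(q^i+1)(q^3+1)(q^6+1)$ with $i=1,2$. The cyclotomic
polynomials $\Phi_2,\Phi_4,\Phi_{12}$ occur in the order polynomial of
${}^2E_6(q)$ with multiplicities $6,2,1$, and in that of a proper Levi subgroup
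with multiplicities at most $5,1,0$.

The rank one group ${}^2G_2(q)$ has even parabolic index $q^3+1$, as does
$\PSU_3(q)$ for $q$ odd. We are left with $q$ even and
\[\begin{array}{c|c|c}
T&a&M/O_2(M)\\\hline
{}^2B_2(q)&q^2+1&C_{q-1}\\
\PSU_3(q)&q^3+1&C_{(q^2-1)/\gcd(3,q+1)}\\
\Omega^\pm_{2m}(q),\ m\ge4,\ \rho\text{ odd}&{[\rho]_q}(q^{\rho\mp1}+1)&
\Omega^\pm_{2m-2}(q)\times C_{q-1}
\end{array}\]
Each $T$ has only one value of $a$, so (b) holds. In each case $a$ is a multiple
of $q^e+1=[2]_{q^e}$ for some $e\ge2$. An odd prime $r$ dividing $|\Out(T)|$
either divides $f$, or (for $\PSU_3(q)$) divides $q+1$ and hence $a$. If
$r\mid f$, then Zsigmondy's theorem with $h=2ef$ gives a prime divisor of $a$
congruent to $1$ modulo $r$. So (c) holds.

Finally assume $(*)$; then $O_2(M)\le H$. In the third row, the simple group
$\Omega^\pm_{2m-2}(q)$ has even Witt index (it is $\PSU_4(q)$ if $m=4$). We have
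just seen that such a group has no proper subgroup of admissible index, so it
lies in $H/O_2(M)$. In the second row, $b$ is coprime to $a$ and hence to $q+1$.
So $b\mid q-1$ in all three cases, and $ab$ is a multiple of $b[2]_{q^e}$,
contrary to (N1).
\end{proof}

\subsection{From simple groups to transitive groups}

\begin{proof}[Proof of Theorem~\ref{t:S}]
Squares of primes belong to $\mathcal{S}$ by \cite[Proposition 4.1]{acs}. In view
of Proposition~\ref{p:nec}, it remains to show that an admissible number $n$
belongs to $\mathcal{S}$.

Suppose not. Among the transitive groups of degree dividing $n$ which are not
pre-primitive, choose $G$ of least order. Let $H$ be a point stabiliser, and take
$M\ge H$ with $M\ne\core_G(M)H$. The action on the cosets of $\core_G(M)H$ is not
pre-primitive either, so $\core_G(M)=1$ by minimality. Thus $H<M$, and $G$ acts
faithfully on the set $\Delta$ of cosets of $M$.

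Let $N$ be a minimal normal subgroup of $G$, and let $a=|N:N\cap M|>1$ be the
size of its orbits on $\Delta$. Let $K=\core_G(NM)$ be the subgroup fixing each
of these orbits. By minimality, $G$ acts pre-primitively on the cosets of $NH$,
so $NM=K(NH)$. Hence $|NM:NH|$ divides $|K:N|$. We shall see that
$N\cap H=N\cap M$. Granted this, we have $|NM:NH|=|M:H|>1$; and $a|M:H|=|NM:H|$
divides $n$. Therefore
\begin{equation}\label{e:r}
\text{some prime $r$ dividing $|K:N|$ has $ra$ admissible.}
\end{equation}

Suppose first that $N$ is a $p$-group. The index $|N:N\cap H|$ divides the
squarefree number $n$ and is a multiple of $a$. So both equal $p$, and
$N\cap H=N\cap M$. On each $N$-orbit in $\Delta$, the group $K$ normalises a
regular group of order $p$. So $K$ embeds in a direct power of $\AGL_1(p)$, and
the prime $r$ in \eqref{e:r} divides $p(p-1)$. Then $rp$ is not cyclic, a
contradiction.

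So $N=T_1\times\cdots\times T_s$, with each $T_i$ isomorphic to a non-abelian
simple group $T$. Put $H_i=H\cap T_i$. As $T_i$ is subnormal in $G$, the index
$|T_i:H_i|$ divides $n$. By Proposition~\ref{p:simple}(a), $H_i$ is $T_i$ or a
maximal subgroup of $T_i$, and so is self-normalising in $T_i$. The projection of
$N\cap H$ to $T_i$ normalises $H_i$, whence $N\cap H=H_1\times\cdots\times H_s$.
The product of the indices $|T_i:H_i|$ therefore divides $n$, and so they are
pairwise coprime. By Proposition~\ref{p:simple}(b), only one of them exceeds $1$.
Hence $N\cap H$ is maximal in $N$, and again $N\cap H=N\cap M$.

It follows that on each $N$-orbit in $\Delta$ exactly one $T_i$ acts
non-trivially, and it acts primitively. Every $T_i$ occurs in this way, as the
action on $\Delta$ is faithful. So $K$ normalises every $T_i$. A non-abelian
simple primitive group has trivial centraliser in the symmetric group, so
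$C_K(N)=1$. Therefore $K/N$ embeds in $\Out(T)^s$, and \eqref{e:r} contradicts
Proposition~\ref{p:simple}(c).
\end{proof}

The case of two primes is singled out in~\cite{acs}. It is closely related to
the known classification of quasiprimitive groups of such degrees, for which
see~\cite{dhkm} and the references there.

\begin{cor}
Let $r<p$ be primes. Then $rp\notin\mathcal{S}$ if and only if either
$r\mid p-1$, or $p=(q^d-1)/(q-1)$ for some $d\ge2$ and some prime power
$q\equiv1\pmod r$.
\end{cor}

\begin{proof}
All members of $\mathcal{F}$ are composite, so we have to find when a cyclic
number $rp$ lies in $\mathcal{F}$. For $2\le k\le d-2$, the number
$\gauss dk_q$ divides $[d]_q\gauss{d-1}{k-1}_q$ and exceeds both factors, so it
is not prime. Thus (F1) gives exactly the second alternative. In (F2), both
$[d]_q$ and $[d-1]_q$ must be prime, so $d=3$ and $p=qr+1$. In (F3) we find only
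$39$ and $155$, which are not cyclic, and $15=3[2]_4$.
\end{proof}

For example, the composite members of $\mathcal{S}$ below $100$ are
\[4,\ 9,\ 25,\ 33,\ 35,\ 49,\ 65,\ 69,\ 77,\ 87,\ 91,\ 95.\]

\subsection{Counting the degrees}

Erd\H{o}s~\cite{erdos} proved that the number $C(x)$ of cyclic numbers up to $x$
is asymptotic to $e^{-\gamma}x/\log\log\log x$, where $\gamma$ is Euler's
constant. We finish by showing that almost all of them belong to $\mathcal{S}$.

\begin{thm}\label{t:count}
As $x\to\infty$,
\[|\mathcal{S}\cap[1,x]|=C(x)+O\!\left(\frac{x}{(\log\log x)^{1/8}}\right)
\sim\frac{e^{-\gamma}x}{\log\log\log x}.\]
\end{thm}

\begin{proof}
We first check that $\sum v^{-3/4}$, taken over the odd $v\in\mathcal{F}$,
converges.
\begin{itemize}
\item For given $q\ge2$ and $d\ge3$, there are $O(d^2\log q)$ members, each at
least $q^{d-1}$.
\item If $d=2$, then $v=r(q+1)$. Here $q$ is a power of $2$, and there are
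$O(\log q)$ choices of $r$.
\item For $q=1$, the numbers (F2) are trinomial coefficients $d!/(i!\,j!\,l!)$.
Taking $l$ largest, such a number is at least $\binom d{i+j}$, where
$2\le i+j\le2d/3$. For given $d\ge15$, boundedly many have $i+j\le4$, and these
are at least $\binom d2$. The other $O(d^2)$ are at least $\binom d5$.
\end{itemize}
Each of these contributions converges, as do those of $3\binom d4$ and
$35\binom d8$.

Put $y=(\log\log x)^{1/2}$. It follows that only $O(xy^{-1/4})$ integers up to
$x$ have an odd divisor $v\in\mathcal{F}$ with $v>y$.

Any other cyclic number which is not admissible has a prime divisor $r\le y$,
and so has no prime divisor congruent to $1$ modulo $r$. We bound the number of
these by a sieve, as in~\cite{erdos}. For any set $P$ of primes up to $x$, Brun's
sieve \cite[Theorem 2.2]{hr} shows that $O(x\exp(-\sum_{p\in P}1/p))$ integers up
to $x$ have no prime divisor in $P$. Also, uniformly in $r$,
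\[\sum_{p\le x,\ p\equiv1\ (\mathrm{mod}\ r)}\frac1p=\frac{\log\log x}{r-1}+O(1)\]
by \cite[Theorem 1]{pom}. Summing over $r\le y$ gives $O(xye^{-y})$ integers.
Since there are at most $\sqrt x$ squares of primes up to $x$, the result follows
from Theorem~\ref{t:S}.
\end{proof}

\end{document}
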